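# Naturalness and Dark Matter in the BLSSM with a Very Heavy $Z'$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the Fine-Tuning (FT) of the $B-L$ Supersymmetric Standard Model (BLSSM) with universal soft terms depends on the $Z'$ mass. Earlier scans at $M_{Z'}=4$ TeV found more FT at the unification scale than in the Minimal Supersymmetric Standard Model (MSSM), and attributed the excess to the heavy $Z'$. We show that the FT grows as $M_{Z'}^2$ only if the singlet potential is treated at tree level. At one loop it saturates at a value set by a ratio of $\beta$ functions. In an explicit region of parameter space we then prove, at leading-logarithmic order, that the BLSSM is less tuned than the MSSM with the same universal masses, at both high and low scales. This holds for every $Z'$ mass from about 100 TeV to $10^{12}$ GeV, with gains of up to a few percent. The same ratio fixes the lifetime of the scalar that breaks $B-L$. If this scalar drives thermal inflation, every point of the region acquires the observed Dark Matter (DM) abundance for a suitable $M_{Z'}$, without resonances or coannihilation.

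## 1 Introduction

Supersymmetry (SUSY) protects the Electro-Weak (EW) scale and supplies a DM candidate. Both virtues are under strain in the MSSM with universal soft terms. The Higgs mass calls for heavy superpartners, and the Lightest SUSY Particle (LSP) is then usually an overabundant Bino. The BLSSM [1,2] explains neutrino masses and $R$-parity, but adds a heavy $Z'$ whose mass enters the EW minimisation condition through gauge kinetic mixing.

Delle Rose, Khalil, King, Marzo, Moretti and Un compared the two models in a scan with $M_{Z'}=4$ TeV [3], see also [4]. They found more DM solutions in the BLSSM, but somewhat greater FT with respect to the Grand Unification Theory (GUT) inputs. They ascribed this to the $Z'$ mass and argued that raising it requires larger soft masses. Studies of other Abelian extensions likewise find FT that increases with the breaking scale [5]. For a very light $Z'$, loop corrections are known to reduce the tuning of $M_{Z'}$ itself [6].

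Here we consider the opposite limit, using two established ideas. Running soft masses can fix a large Vacuum Expectation Value (VEV) along a flat direction [7,8]. The residual $D$-term is then of the order of the soft masses [8,9]. (For $B-L$ breaking at an intermediate scale, see also [10].)

These facts do not settle the question of naturalness. The large VEV responds to the GUT inputs with a sensitivity of order $16\pi^2$, which compensates the loop factor in its effect on the Higgs mass parameter. The heavy sector therefore contributes to the FT at leading order, however heavy it is. We compute this contribution and bound it uniformly in $M_{Z'}$. In the region specified in Eq. (6.1) we obtain

$$\Delta^{\rm BLSSM}_{\rm GUT}<\Delta^{\rm MSSM}_{\rm GUT},\qquad \Delta^{\rm BLSSM}_{\rm SUSY}<\Delta^{\rm MSSM}_{\rm SUSY}\qquad\text{for}\quad 20\,m_0\le M_{Z'}\le10^{12}\ {\rm GeV}.\tag{1.1}$$

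The fields, the universality conditions and the seven GUT inputs are those of [3].

For DM we use the known dilution of relics by a late-decaying scalar [11,12]. The closest work is that of Jeong and Park [13]. They stabilise the $B-L$ scalar and couple it to the Higgs doublets through non-renormalisable operators, and they assume that it cannot decay to LSPs. In our case the stabilisation, the coupling and the closure of that channel all follow from the renormalisable model.

Section 2 describes the vacuum and Section 3 solves the Renormalisation Group Equations (RGEs). Section 4 collects the constraints and Section 5 derives the FT formula. We establish Eq. (1.1) and the DM solution in Section 6 and conclude in Section 7.

## 2 The $B-L$ Supersymmetric Standard Model

We use the charge $X=(B-L)/2$. The singlets $\eta_1$, $\eta_2$ and $N^c_i$ have $X=-1,\ 1$ and $\frac12$, and

$$W=W_{\rm MSSM}+Y_\nu LH_uN^c+Y_N\sum_{i=1}^3N_i^cN_i^c\eta_1-\mu'\eta_1\eta_2 .\tag{2.1}$$

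The soft potential contains $A_NY_N\tilde N^c_i\tilde N^c_i\eta_1-b\,\eta_1\eta_2+{\rm h.c.}$, with $b=B\mu'$. All parameters are real. We abbreviate $g=g_{BL}$, $m=m_{1/2}>0$ and $M=M_{Z'}$.

Let $K$ be the kinetic matrix of the two Abelian fields, $J_Y=\sum_jY_j|\varphi_j|^2$ and $J_X=\sum_jX_j|\varphi_j|^2$. The Abelian $D$-terms are

$$\tfrac12J^TK^{-1}J=\tfrac12g_Y^2J_Y^2+\tfrac12g^2(J_X+\epsilon J_Y)^2,\qquad g_Y^2=\frac1{K_{YY}},\quad g^2=\frac{K_{YY}}{\det K},\quad \epsilon=\frac{\tilde g}{g}=-\frac{K_{YX}}{K_{YY}}.\tag{2.2}$$

Define

$$s=m_{\eta_1}^2+m_{\eta_2}^2,\qquad \delta=m_{\eta_2}^2-m_{\eta_1}^2,\qquad S=s+2\mu'^2,\qquad f=S-2b.\tag{2.3}$$

Write $\eta_{1,2}=\frac12\phi\sqrt{1\pm c}$, so that $M=g\phi$. The relevant part of the potential is

$$V=\frac{\phi^2}4\Big(S-\delta c-2b\sqrt{1-c^2}\Big)+\frac{g^2}2\Big(\frac{c\phi^2}2-\sum_{j\in{\rm MSSM}}(X_j+\epsilon Y_j)|\varphi_j|^2\Big)^2 .\tag{2.4}$$

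For $M$ well above the soft masses, minimisation gives $c=\delta/(M^2+2b)\ll1$. Each MSSM scalar mass squared is shifted by

$$-\frac\delta2\,(X_j+\epsilon Y_j)\Big(1-\frac{2b}{M^2}+\dots\Big),\tag{2.5}$$

and the potential for $\phi$, the flaton, becomes

$$U=\frac{\phi^2}4\Big[f-\frac{\delta^2}{2(M^2+2b)}\Big].\tag{2.6}$$

As in [8], the leading logarithms are included by evaluating the parameters at $Q=g\phi$. With $\beta_f=df/d\ln Q$, the stationarity condition and the flaton mass are

$$T\equiv f+\tfrac12\beta_f-bc^2=0,\qquad 2m_\phi^2=\frac{dT}{d\ln M}=\beta_f+2Sc^2 .\tag{2.7}$$

The VEV $v'=\langle\phi\rangle$ thus lies where $f$ crosses zero, so that $2b\simeq S$. The singlet pseudoscalar has mass squared $S$, and one Bileptino has mass $|\mu'|$. All the other new states have masses of order $M$.

Our accuracy is the following throughout. We use one-loop RGEs and drop loop corrections without a large logarithm. We also drop corrections of relative order $m_{\rm soft}^2/M^2$, except where they compete with a loop factor, as in Eq. (2.7). We take moderate $\tan\beta\sim10$ and neglect $Y_b$, $Y_\tau$, $1/\tan^2\beta$ and $M_Z^2/m_{\rm soft}^2$ in both models. Finally we neglect $Y_\nu$, for which the seesaw gives $Y_\nu^2\lesssim10^{-3}$ in our mass range.

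## 3 Renormalisation Group Equations

Let $\tau=\ln(M_{\rm GUT}/Q)/8\pi^2$, with a dot denoting $d/d\tau$. We take $M_{\rm GUT}=2\times10^{16}$ GeV and $g_{\rm GUT}^{-2}=2.1$. The SUSY scale is at $\tau_S=0.37$, about 4 TeV, and $\tau_M$ corresponds to $Q=M$. With no kinetic mixing at the GUT scale,

$$g_3^{-2}=2.1-3\tau,\qquad g_2^{-2}=2.1+\tau,\qquad K=\begin{pmatrix}3.5+11\tau&4\tau\\4\tau&1.4+6\tau\end{pmatrix}.\tag{3.1}$$

Put $K_0=K(0)$. The Abelian gaugino terms in the RGEs [14] involve the matrices

$$K^{-1}K_0K^{-1}=\frac{d}{d\tau}(\tau K^{-1}),\qquad K^{-1}K_0K^{-1}K_0K^{-1}=\frac12\frac{d^2}{d\tau^2}(\tau^2K^{-1}).$$

We call their $XX$ entries $G_1$ and $G_2$. Since $K\ge K_0$, simultaneous diagonalisation gives

$$0<G_2\le G_1\le g^2.\tag{3.2}$$

The top and heavy-neutrino sectors obey equations of one form. Let $y$ be the squared Yukawa coupling, $A$ its trilinear and $\Sigma$ the sum of the three soft masses squared at the vertex. Then

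$$\dot y=y(\Gamma-ky),\qquad \dot A=-kyA-\dot\xi\,m,\qquad \dot\Sigma=-ky(\Sigma+A^2)+\dot\sigma\,m^2,\tag{3.3}$$

where $\xi=\tau\Gamma$ and $\sigma=d(\tau^2\Gamma)/d\tau$. For the neutrinos, $k=14$ and $\Gamma=3g^2$. For the top, $k=6$ and

$$\Gamma=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}9g_Y^2+\Gamma_X,\qquad \Gamma_X=\tfrac19g^2(1+5\epsilon+13\epsilon^2).\tag{3.4}$$

The term $\Gamma_X$ is absent in the MSSM. In the BLSSM it switches off at $\tau_M$, after which its contributions $\xi_X$ and $\sigma_X$ stay constant.

The solution has the standard form [15]. Set $E=\exp\int_0^\tau\Gamma$ and $F=\int_0^\tau E$, and let $\langle\cdot\rangle$ be the average over $[0,\tau]$ with weight $E/F$. Define

$$\rho=\frac{ky_0F}{1+ky_0F}=\frac{kyF}E,\qquad p=\langle\xi\rangle,\qquad q=\langle\sigma+\xi^2\rangle .$$

Then

$$\begin{aligned}A&=A_0-\xi m-\rho(A_0-pm),\qquad \Sigma=3m_0^2+\sigma m^2-I,\\ I&=3\rho m_0^2+\rho(1-\rho)(A_0^2-2pA_0m)+\rho(q-\rho p^2)m^2 .\end{aligned}\tag{3.5}$$

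This follows from $d(\rho\langle w\rangle)/d\tau=ky(w-\rho\langle w\rangle)$, valid for any function $w$. When no threshold is crossed, integration by parts gives $p=\tau E/F-1$ and $q=(1+p)\xi$.

The $U(1)$ traces of the soft masses vanish above $M$, so

$$\delta=\tfrac37I_N,\quad s=2m_0^2+2Cm^2-\delta,\quad m_{\tilde N}^2=m_0^2+\tfrac14Cm^2-\tfrac23\delta,\quad C=2\frac{d(\tau^2g^2)}{d\tau}.\tag{3.6}$$

From now on $y=Y_N^2$. The bilinear terms obey

$$\dot\mu'=(2g^2-3y)\mu',\qquad \frac{d}{d\tau}\frac b{\mu'}=-6yA_N-4G_1m.\tag{3.7}$$

Combining these equations gives $d(f/|\mu'|)/d\tau=-\omega/|\mu'|$, where

$$\omega=\underbrace{2g^2(s-2\mu'^2)-8G_1m\mu'-8G_2m^2}_{\omega_g}+\underbrace{3y\big[4m_{\tilde N}^2-\delta+2(A_N-\mu')^2\big]}_{\omega_Y}.\tag{3.8}$$

At the vacuum, $\beta_f=\omega/8\pi^2$.

Below $M$, the shifts (2.5) cancel from all Yukawa sums by gauge invariance. They do generate ${\rm Tr}(Ym^2)=-\frac\delta2(4+11\epsilon)$, which adds $-Y_jg_Y^2{\rm Tr}(Ym^2)$ to $dm_j^2/d\tau$. Equation (3.1) gives $\dot\epsilon=-g_Y^2(4+11\epsilon)$. The evolved shifts are therefore still given by Eq. (2.5), with $\delta$ frozen at $\tau_M$ and $\epsilon$ continued to $\tau_S$.

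The light Higgs mass parameter is consequently

$$m_H^2=\mu^2-h+\kappa\,\delta(\tau_M)\Big(1-\frac{S}{M^2}\Big),\qquad \kappa=-\frac{\epsilon(\tau_S)}4=0.0489,\tag{3.9}$$

$$h=\tfrac12I_t-m_0^2-(0.452+C_X)m^2,\qquad C_X=\frac12\frac{d(\tau^2g^2\epsilon^2)}{d\tau}\bigg|_{\tau_M}.\tag{3.10}$$

Here $0.452\,m^2$ is the usual Wino and Bino contribution.

We shall need a few integrals of these explicit functions. They can be checked by applying Simpson's rule to Table 1.

| $\tau/\tau_S$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $g^2$ | 0.714 | 0.520 | 0.415 | 0.348 | 0.300 |
| $E_N$ | 1 | 1.183 | 1.345 | 1.495 | 1.635 |
| $E_t$ (MSSM) | 1 | 1.514 | 2.361 | 3.866 | 6.855 |
| $\Gamma_X$ | 0.0794 | 0.0391 | 0.0260 | 0.0203 | 0.0173 |

*Table 1: Functions determined by Eq. (3.1).*

At $\tau_S$ one has $(F,p,q)=(1.050,\,1.415,\,6.07)$ for the MSSM top sector and $(0.494,\,0.223,\,0.408)$ for the neutrinos. Similarly, $F_N(0.12)=0.134$.

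For the top sector of either model, $\xi$ and $\sigma+\xi^2$ are increasing, with $\xi\le2.52$ and $\sigma+\xi^2\le13.6$. The rational functions $\Gamma_X$ and $C_X$ satisfy

$$\begin{aligned}&\textstyle\int_0^{\tau_S}\Gamma_X\le0.012,\quad 0\le\xi_X\le0.0065,\quad0\le\sigma_X\le0.013,\quad0\le C_X\le0.006,\\ &\Gamma_X\le0.071g^2,\quad 0\le\dot\xi_X,\ \dot\sigma_X\le\Gamma_X,\quad0\le\dot C_X\le0.06g^2\qquad(0.12\le\tau\le\tau_S).\end{aligned}\tag{3.11}$$

## 4 Collider and Dark Matter Constraints

Dilepton searches exclude $Z'$ masses up to about 5 TeV [16], far below the range (1.1). The remaining light singlets couple to the MSSM only through terms suppressed by $1/v'$, so the collider constraints are those of the MSSM. We choose multi-TeV stops with large mixing, as the Higgs mass requires. We do not recompute that mass, and we compare the two models at equal $m_0$, $m$, $A_0$ and top mass.

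The relic density must equal $\Omega h^2=0.12$ [17]. For a Bino of mass $M_1$ at temperature $T$, sfermion exchange gives [18]

$$\langle\sigma v\rangle=\frac{g_Y^4T}{2\pi M_1}\sum_{\tilde f}\frac{N_cY_f^4}{m_{\tilde f}^2}\,\frac{z(1+z^2)}{(1+z)^4},\qquad z=\frac{M_1^2}{m_{\tilde f}^2}.\tag{4.1}$$

For the spectra considered below, standard freeze-out occurs at $T_f\simeq M_1/18$ and yields $10\lesssim\Omega_{\rm std}h^2\lesssim10^3$.

A flaton changes this history. If thermal effects hold it at the origin, its potential energy $m_\phi^2v'^2/4$ drives thermal inflation [11], and its oscillations then dominate until it decays. Expanding $m_H^2(M)|H|^2$ about $v'$ gives its coupling to the four real components of the Higgs doublet. Up to corrections of order $m_t^2/m_\phi^2$,

$$\Gamma_\phi=\frac{(dm_H^2/d\ln M)^2}{8\pi m_\phi v'^2},\qquad T_R=\Big(\frac{90}{\pi^2g_*}\Big)^{1/4}\sqrt{\Gamma_\phi M_P},\tag{4.2}$$

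where $M_P$ is the reduced Planck mass.

Suppose that the flaton cannot decay to superpartners. The abundance is then $\Omega_{\rm std}$ for $T_R\gg T_f$. For $T_R\ll T_f$, freeze-out occurs at some $T_f'>T_f$, and [12]

$$\Omega\simeq\Omega_{\rm std}\,\frac{T_R^3\,T_f}{T_f'^4}.\tag{4.3}$$

Our DM statements assume this thermal history and have the accuracy of these standard formulae. They neglect LSP production by non-perturbative effects and cosmic strings [19], and they do not address baryogenesis. The FT results are independent of these assumptions.

## 5 Fine-Tuning Measures

As in [3], the high-scale measure [20] is

$$\Delta_{\rm GUT}=\max_i\Big|\frac{\partial\ln v^2}{\partial\ln a_i}\Big|,\qquad a_i\in\{m_0,\,m_{1/2},\,A_0,\,\mu,\,B\mu,\,\mu',\,B\mu'\},\tag{5.1}$$

with the dimensionless GUT couplings held fixed. The $B\mu$ entry is suppressed by $1/\tan^2\beta$.

The low-scale measure [21] is

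$$\Delta_{\rm SUSY}=\frac{2\max(\mu^2,|m_{H_u}^2|)}{M_Z^2}\simeq\frac{2\mu^2}{M_Z^2}.$$

Since the $Z'$ has been integrated out, $m_{H_u}^2$ includes the shift (2.5). If that shift is instead listed separately, as in [3], the measure is $2h/M_Z^2$. We shall see that this too stays within a few percent of its MSSM value.

When an input is varied, $M$ readjusts so as to maintain Eq. (2.7). Write $D_i=\frac12\partial/\partial\ln a_i$ at fixed $M$. Implicit differentiation gives

$$\frac12\frac{d\ln M}{d\ln a_i}=-\frac{D_if}{2m_\phi^2}.$$

Since $v^2\propto m_H^2=-m_h^2/2$, we obtain

$$\Delta_{\rm GUT}=\frac4{m_h^2}\max_i|u_i|,\qquad u_i=D_im_H^2-r\,D_if,\qquad r=\frac1{2m_\phi^2}\frac{dm_H^2}{d\ln M}.\tag{5.2}$$

The prefactor is common to both models at our accuracy.

Let $\nu=\partial(\mu^2-h+\kappa\delta)/\partial\tau_M$ at fixed GUT inputs. Equations (2.7) and (3.9) give

$$r=\frac{-\nu+16\pi^2\kappa Sc}{\omega+16\pi^2Sc^2},\qquad c\simeq\frac\delta{M^2}.\tag{5.3}$$

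With a tree-level singlet potential one has $\nu=\omega=0$, and hence $r=\kappa M^2/\delta$. The FT then grows as $M^2$ even though the $D$-term stays bounded. The limit $\tan\beta'\to1$ is therefore not sufficient on its own.

The loop terms remove this growth. The arithmetic-geometric mean inequality gives $\omega+16\pi^2Sc^2\ge8\pi|c|\sqrt{\omega S}$. Thus, at any point with $\omega>0$,

$$|r|\le\frac{|\nu|}\omega+2\pi\kappa\sqrt{\frac S\omega},\qquad r\to-\frac\nu\omega\quad\text{as } c\to0.\tag{5.4}$$

Every quantity in this bound, and every $D_if$, depends on $M$ only through the running parameters. On any closed range of $\tau_M$ with $\omega>0$, the FT is therefore bounded by a constant times $m_{\rm soft}^2/m_h^2$, with no power of $M$.

The limit $-\nu/\omega$ carries no loop factor, so it must be kept in any comparison with the MSSM. It also controls reheating, since Eq. (4.2) becomes

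$$\Gamma_\phi=\frac{r^2m_\phi^3}{2\pi v'^2}.\tag{5.5}$$

## 6 Results

We measure masses in units of $m_0$ and put $x=m/m_0$ and $\alpha=-A_0/m_0$. Consider the region

$$0.4\le x\le0.5,\quad 1.5\le\alpha\le2,\quad 0.80\le Y_t(\tau_S)\le0.85,\quad Y_N(0)=0.3,\quad\mu'(\tau_M)=-m.\tag{6.1}$$

In the MSSM this range of $Y_t$ implies $0.58\le\rho_t\le0.67$. The last equality only selects the point: $\mu'$ and $m$ are varied independently in Eq. (5.1). Given any $M$ in the range (1.1), so that $0.12\le\tau_M\le\tau_S$, we fix $b$ by Eq. (2.7).

**The vacuum.** For all $\tau\le\tau_S$, Section 3 gives $\rho_N\le0.385$, $p_N\le0.23$, $q_N\le0.41$ and $C\le0.33$. For $\tau\ge0.12$ it also gives $\rho_N\ge0.144$. Equations (3.5) and (3.6) then imply

$$\delta<0.97,\qquad\delta(\tau_M)\ge0.30,\qquad s>1,\qquad y\le0.09E_N\le\tfrac12g^2.\tag{6.2}$$

Since $4m_{\tilde N}^2-\delta=4+Cx^2-\frac{11}3\delta>0$, we have $\omega_Y>0$.

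By Eq. (3.7), $\zeta=|\mu'|/m$ increases with $\tau$ and never exceeds $E_N(\tau_S)^{2/3}<\sqrt2$. Equation (3.2) then gives

$$\omega_g=2g^2s+4x^2(-g^2\zeta^2+2G_1\zeta-2G_2)\ge2g^2(s-4x^2)>0.$$

Hence $f/|\mu'|$ is strictly decreasing in $\tau$ and has a single zero. The origin is unstable, and the chosen vacuum is the unique minimum along the flat direction.

At $\tau_M$ we have $\zeta=1$, $g^2\le0.483$ and $-2.17\le A_N\le0$, so that

$$g^2\le\omega_g<\omega<9.\tag{6.3}$$

Every $M$ in the range (1.1) is thus attained at fixed $m_0$, $m$, $A_0$ and $Y_N(0)$. A heavier $Z'$ does not require heavier sfermions.

**The $\mu$ parameter.** Dropping the subscript $t$, Eq. (3.10) reads

$$h=\tfrac32\rho-1+\tfrac12\rho(1-\rho)\alpha^2+\rho(1-\rho)p\,\alpha x+\big[\tfrac12\rho(q-\rho p^2)-0.452-C_X\big]x^2.\tag{6.4}$$

For $0.57\le\rho\le0.67$, $1.41\le p\le1.43$ and $6.06\le q\le6.15$, direct differentiation gives

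$$0<\partial_\rho h\le2,\qquad0<\partial_ph\le0.25,\qquad0<\partial_qh\le0.084.\tag{6.5}$$

The function $h$ also increases with $\alpha$ and $x$. Evaluating it at the two extreme corners shows that the MSSM value $\bar\mu^2=h_{\rm MSSM}$ obeys

$$0.50<\bar\mu^2<1.05.\tag{6.6}$$

Now switch on $\Gamma_X$ at fixed $Y_t(\tau_S)$. This multiplies $E$ by $e^{\ell(\tau)}$, with $\ell$ non-decreasing and $0\le\ell\le0.012$. It lowers $\rho=6Y_t^2F/E$ by at most $0.0081$.

To bound the change in the averages, interpolate with the weight $Ee^{t\ell}$, $0\le t\le1$. The $t$ derivative of an average is its covariance with $\ell$. For two non-decreasing functions, the covariance lies between zero and one quarter of the product of their ranges. Using Eq. (3.11), $p$ and $q$ therefore increase, by at most

$$0.0065+\tfrac14(0.012)(2.52)<0.0141\quad\text{and}\quad 0.013+2(0.0065)(1.43)+\tfrac14(0.012)(13.6)<0.073,$$

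respectively. By Eq. (6.5), $-0.02<h-\bar\mu^2<0.01$. The EW condition $m_H^2\simeq0$ then gives

$$\mu^2<\bar\mu^2+0.01-\kappa\delta(\tau_M)<\bar\mu^2-0.004 .\tag{6.7}$$

This proves the second inequality in Eq. (1.1). It also bounds $u_\mu=\mu^2$.

**The ratio $r$.** The running of $\mu^2$ contains the factor $(1-\rho)^{1/2}\exp\int_0^{\tau_M}g^2\epsilon^2$. Writing $\partial=\partial/\partial\tau_M$ at fixed GUT couplings, we have

$$\nu=\kappa\dot\delta+\nu_X,\qquad\nu_X=-\partial h+\mu^2\Big[g^2\epsilon^2-\frac{\partial\rho}{2(1-\rho)}\Big].\tag{6.8}$$

Raising $\tau_M$ adds a step of height $\Gamma_Xd\tau_M$ to $\ln E$. The same covariance bound, with Eq. (3.11), gives

$$0\le\partial\rho\le\rho(1-\rho)\Gamma_X,\qquad0\le\partial p\le1.63\,\Gamma_X,\qquad0\le\partial q\le7.26\,\Gamma_X .$$

Thus $-0.015g^2\le\partial h\le1.52\,\Gamma_X$. The $\mu^2$ term in Eq. (6.8) lies between $-0.36\,\Gamma_X$ and $0.041g^2$. Altogether,

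$$-0.14\,g^2\le\nu_X\le0.06\,g^2.\tag{6.9}$$

Next, $\dot\delta=6y(\Sigma_N+A_N^2)>0$, with $\Sigma_N=3+\frac32Cx^2-\frac73\delta$. Minimising over $A_N$ gives

$$3\omega_Y-\dot\delta=y\big[18-19\delta+18(A_N+x)^2-6A_N^2\big]\ge y(18-19\delta-9x^2)\ge-\tfrac{13}4y.$$

Equations (6.2) and (6.3) now yield $\dot\delta\le3\omega-1.37g^2$. With Eq. (6.9), this implies $-0.14g^2\le\nu\le3\kappa\omega$.

Finally, $S\le2.67-\delta$ gives $S\delta\le1.67$. For $M\ge20$ we therefore have $0<16\pi^2\kappa Sc\le0.11g^2$. Substitution in Eq. (5.3) yields

$$-0.15\le r\le0.25\tag{6.10}$$

over the whole mass range.

**The other sensitivities.** Integrating Eq. (3.7) gives $b=b_0+b_A+b_m$. Here $b_0$ is proportional to the GUT value of $B\mu'$, while $b_A\propto\mu'A_0$ and $b_m\propto\mu'm$. At $\tau_M$,

$$b_A=-\tfrac37\rho_N\alpha x\in[-0.165,\,0],\qquad b_m=x^2\big(4\tau g^2-\tfrac37\rho_Np_N\big)\in[0,\,0.112],$$

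and $b_0=S/2-b_A-b_m\in[0,\,1.36]$. The derivatives $D_i\delta$ follow from Eq. (3.5). Table 2 lists the resulting contributions to $u_i=-D_ih+\kappa D_i\delta-rD_if$.

| $a_i$ | $D_i\delta$ | $D_if$ | range of $D_if$ | $\kappa D_i\delta-rD_if$ |
|---|---|---|---|---|
| $m_0$ | $[0.18,0.50]$ | $2-D_i\delta$ | $[1.50,1.82]$ | $[-0.46,0.30]$ |
| $A_0$ | $[0,0.43]$ | $-D_i\delta-b_A$ | $[-0.43,0.17]$ | $[-0.07,0.13]$ |
| $m_{1/2}$ | $[0,0.05]$ | $2Cx^2-D_i\delta-b_m$ | $[-0.17,0.17]$ | $[-0.05,0.05]$ |
| $\mu'$ | 0 | $2x^2-b_A-b_m$ | $[0,0.67]$ | $[-0.17,0.11]$ |
| $B\mu'$ | 0 | $-b_0$ | $[-1.36,0]$ | $[-0.21,0.34]$ |

*Table 2: Bounds valid throughout the region (6.1) and the mass range (1.1).*

The $\mu'$ and $B\mu'$ entries are already below $\bar\mu^2$. For $m_0$, the term $-D_{m_0}h=1-\frac32\rho$ lies in $[-0.005,\,0.143]$. Hence $|u_{m_0}|<0.47<\bar\mu^2-0.03$.

For the remaining two inputs, Eq. (6.4) gives in the MSSM

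$$D_{A_0}h\ge0.34,\qquad D_mh\ge0.248,\qquad D_{m_0}h\ge-0.13 .$$

These three quantities sum to $\bar\mu^2$, because $h$ is a quadratic form. Therefore $D_{A_0}h\le\bar\mu^2-0.118$ and $D_mh\le\bar\mu^2-0.21$.

The changes in $\rho$, $p$, $q$ and $C_X$ found above alter each of these two derivatives by less than $0.02$. Adding the last column of Table 2, $u_{A_0}$ and $u_m$ remain negative and satisfy

$$|u_{A_0}|<\bar\mu^2-0.02,\qquad|u_m|<\bar\mu^2-0.14 .\tag{6.11}$$

Every BLSSM sensitivity is thus smaller than $\bar\mu^2$, which is itself one of the MSSM sensitivities. This completes the proof of Eq. (1.1).

No larger tuning has been moved into the $B-L$ scale. Indeed,

$$\Big|\frac{\partial\ln M^2}{\partial\ln a_i}\Big|\le\frac{32\pi^2|D_if|}{\omega}<2000,$$

whereas the $\mu$ entry alone gives $\Delta_{\rm GUT}>2700$ for $m_0=5$ TeV.

**Dark Matter.** The Bino mass is $M_1=mK_{YY}(0)/K_{YY}(\tau_S)=0.462\,m$. The Wino is heavier, the Bileptino has mass $m$, and $|\mu|>0.65$. The right-handed stop receives a positive shift (2.5), so

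$$m_{\tilde t_R}^2\ge\tfrac13+2.86x^2-\tfrac23h>(1.5M_1)^2 .$$

The other sfermions and the heavy doublet Higgs states have masses squared above $0.5$. The Bino is therefore the LSP, far from any resonance or coannihilation. By Eq. (6.3), $m_\phi\simeq\sqrt\omega/4\pi<0.24<2M_1$, so the flaton cannot decay to superpartners.

We now set $m_0=5$ TeV and compare two values of $M$, at both of which $r\simeq-\nu/\omega$.

At $M=10^{12}$ GeV we have $|r|\le0.15$, and Eq. (5.5) gives $T_R<2$ GeV. Equation (4.3) then gives $\Omega h^2<0.12$.

At $M=10^7$ GeV we need a lower bound on $\nu$. In the neutrino sector, $\xi\ge p$ and $\rho(q-p^2)\le\sigma$. Equation (3.5) therefore implies

$$\Sigma_N+A_N^2\ge(1-\rho_N)\big[3+(1-2\rho_N)\alpha^2\big]\ge2.16 .$$

Also $y\ge0.09$, since $y$ first rises from this value and then falls to $y(\tau_S)>0.09$. With $g^2=0.351$, Eqs. (6.8) and (6.9) give $\nu>0.007$. Together with $\omega<9$, this yields $T_R\gtrsim500\ {\rm GeV}\gg T_f$, so the Bino is overabundant.

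The abundance depends continuously on $M$. Under the assumptions of Section 4, every point of the region (6.1) therefore has $\Omega h^2=0.12$ for some $M$ between $10^7$ and $10^{12}$ GeV. Equation (1.1) holds at that mass.

**An example.** Take $m_0=5$ TeV, $m_{1/2}=2.25$ TeV, $A_0=-8.75$ TeV, $\rho_t=0.62$ and $M=3\times10^{10}$ GeV, so that $\tau_M=0.17$. The formulae of Section 3 give

$$g^2=0.43,\quad\rho_N=0.20,\quad\delta=0.485,\quad\dot\delta=2.37,\quad\omega=2.45,\quad\bar\mu^2=0.765 .$$

The MSSM has $\Delta_{\rm GUT}\simeq4900$, and the $D$-term lowers this by 3%. A tree-level treatment of the singlets would instead give $\Delta_{\rm GUT}\simeq4\times10^{16}$. The tuning of $M^2$ is about 230.

Keeping the dominant term $\kappa\dot\delta$ in $\nu$, we find $r\simeq-0.05$, $m_\phi\simeq620$ GeV and $T_R\simeq6$ GeV. The 1.04 TeV Bino has $\Omega_{\rm std}h^2\simeq200$, $T_f\simeq58$ GeV and $T_f'\simeq70$ GeV, so Eq. (4.3) gives $\Omega h^2\simeq0.1$. Its Higgs-mediated cross section on nucleons [22] is at most a few times $10^{-48}\ {\rm cm}^2$, below the LZ limit at this mass [23].

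## 7 Conclusions

A heavy $Z'$ need not increase the FT of the constrained BLSSM. Its contribution is governed by the ratio (5.3), which grows as $M_{Z'}^2$ at tree level but saturates at one loop. In the region (6.1) the BLSSM is less tuned than the MSSM on both measures, over seven decades of $Z'$ mass. This reverses the GUT-scale ordering found at 4 TeV in [3]. The same ratio fixes the flaton lifetime, and after thermal inflation it can turn each of these overabundant Bino points into a DM solution.

The gain over the MSSM is small, and the little hierarchy problem common to both models remains. Our comparison is made at leading-logarithmic order and at equal soft inputs, and we have not examined charge- and colour-breaking vacua. Like [3], we have used the renormalisable Superpotential. An operator $\lambda(\eta_1\eta_2)^2/M_P$ is negligible only for $\lambda\ll m_\phi^2M_P/(m_0v'^2)$, which is about $0.1$ in our example. Within these limits, EW naturalness gives no reason to expect the $B-L$ gauge boson within collider reach.

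## References

[1] S. Khalil and A. Masiero, arXiv:0710.3525.

[2] B. O'Leary, W. Porod and F. Staub, arXiv:1112.4600.

[3] L. Delle Rose, S. Khalil, S. J. D. King, C. Marzo, S. Moretti and C. S. Un, arXiv:1702.01808.

[4] L. Delle Rose et al., arXiv:1706.01301 and arXiv:1804.09470.

[5] P. Athron, M. Binjonaid and S. F. King, arXiv:1302.5291; P. Athron, D. Harries and A. G. Williams, arXiv:1503.08929; Y. Hiçyılmaz et al., arXiv:1706.04561.

[6] B. Zhu, F. Staub and R. Ding, arXiv:1707.03101.

[7] E. Witten, Phys. Lett. B 105 (1981) 267.

[8] G. Cleaver, M. Cvetič, J. R. Espinosa, L. Everett and P. Langacker, hep-ph/9705391.

[9] M. Drees, Phys. Lett. B 181 (1986) 279; C. Kolda and S. P. Martin, hep-ph/9503445.

[10] S. P. Martin, hep-ph/9907550.

[11] D. H. Lyth and E. D. Stewart, Phys. Rev. D 53 (1996) 1784.

[12] G. Gelmini and P. Gondolo, hep-ph/0602230; J. McDonald, Phys. Rev. D 43 (1991) 1063.

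[13] K. S. Jeong and W.-I. Park, arXiv:2305.11143.

[14] R. M. Fonseca, M. Malinský, W. Porod and F. Staub, arXiv:1107.2670.

[15] L. E. Ibáñez, C. López and C. Muñoz, Nucl. Phys. B 256 (1985) 218.

[16] ATLAS Collaboration, arXiv:1903.06248; CMS Collaboration, arXiv:2103.02708.

[17] Planck Collaboration, arXiv:1807.06209.

[18] N. Arkani-Hamed, A. Delgado and G. F. Giudice, hep-ph/0601041.

[19] Y. Cui, S. P. Martin, D. E. Morrissey and J. D. Wells, arXiv:0709.0950.

[20] R. Barbieri and G. F. Giudice, Nucl. Phys. B 306 (1988) 63.

[21] H. Baer, V. Barger, P. Huang, A. Mustafayev and X. Tata, arXiv:1207.3343.

[22] C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873.

[23] LZ Collaboration, arXiv:2410.17036.
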